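# Cocomplete abelian categories with no infinite products

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rickard constructed an AB5 abelian category in which a certain countable product does not exist. We construct AB5 categories in which *no* infinite family of nonzero objects has a product. One of them is well-powered and has enough injectives and a simple injective cogenerator. Another has both enough projectives and enough injectives. We deduce exactly which combinations of five standard hypotheses force a cocomplete abelian category to be complete. For each infinite regular cardinal $\kappa$, we also construct an AB5 category in which a family has a product if and only if fewer than $\kappa$ of its members are nonzero.

## 1. Introduction

Categories are locally small, and families are indexed by sets. An *AB5 category* is a cocomplete abelian category with exact filtered colimits. We consider five properties of an abelian category.

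- **(G)** It has a generator, that is, an object $G$ with $\operatorname{Hom}(G,-)$ faithful.
- **(C)** It has a cogenerator, that is, an object $C$ with $\operatorname{Hom}(-,C)$ faithful.
- **(P)** It has enough projectives.
- **(I)** It has enough injectives.
- **(W)** It is well-powered.

Each of (G) and (C) implies (W) [F, Chapter 3].

### Previous results

It is a classical consequence of the special adjoint functor theorem that a cocomplete abelian category with a generator is complete.

Answering a question of Virili, Rickard [R, Theorem 2.4] constructed an AB5 category that is not complete. Chirvasitu [Ch] repaired a gap concerning kernels in Rickard's proof. He showed that Rickard's category is not well-powered and does not have enough injectives. By combining it with a construction of Freyd, he also obtained an incomplete AB5 category with no nonzero injective or projective objects.

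These are the strongest earlier results that I know. Neither example satisfies (C), (I) or (W), although Rickard's satisfies (P). Both still have many infinite products. For instance, every family of Rickard's objects concentrated at the ordinal $0$ has a product.

### New results

Call an abelian category **product-free** if it is nonzero and no family with infinitely many nonzero members has a product. Finite products always exist, so this is the most extreme way in which products can fail.

**Theorem A.**

1. There is a product-free AB5 category $\mathcal L$ that is well-powered, has enough injectives, and has a simple injective cogenerator. Every object of $\mathcal L$ is the directed union of its noetherian subobjects.
2. There is a product-free AB5 category $\mathcal M$ with enough projectives and enough injectives.
3. For every infinite regular cardinal $\kappa$, there is a nonzero well-powered AB5 category $\mathcal F_\kappa$ with enough projectives in which a family has a product if and only if fewer than $\kappa$ of its members are nonzero. In particular, $\mathcal F_{\aleph_0}$ is product-free.

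Regularity is necessary in (3), since a product of singular size is an iterated product of smaller sizes. The next theorem shows that none of the five properties can be added to those listed for any of the three examples.

**Theorem B.** Let $\Sigma\subseteq\{\mathrm G,\mathrm C,\mathrm P,\mathrm I,\mathrm W\}$. If $\Sigma$ contains one of the sets
$$\{\mathrm G\},\qquad \{\mathrm C,\mathrm P\},\qquad \{\mathrm W,\mathrm P,\mathrm I\},$$
then every cocomplete abelian category satisfying $\Sigma$ is complete. For every other $\Sigma$, there is a product-free AB5 category satisfying $\Sigma$.

The sufficiency of $\{\mathrm G\}$ and of $\{\mathrm C,\mathrm P\}$ is classical. To my knowledge, the sufficiency of $\{\mathrm W,\mathrm P,\mathrm I\}$ and all three parts of Theorem A are new. Corollary 3.1 also strengthens Chirvasitu's example.

Parts (1) and (2) of Theorem A use unions of Grothendieck categories along exact embeddings that do not preserve products. This point of view is due to Rickard and Zhen Lin Low [R, Remark 2.6]. The main new ingredient is an embedding that destroys every infinite product of nonzero objects while preserving every injective object.

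We work in von Neumann–Bernays–Gödel set theory with global choice. The functors on large categories that serve as objects below are all cokernels of maps between set-indexed sums of representables. They can therefore be coded by sets, namely by their presentations.

## 2. Conditions that force completeness

**Proposition 2.1.** A cocomplete abelian category is complete if it satisfies (G), or both (C) and (P), or all of (W), (P) and (I).

*Proof.* In each case the category is well-powered.

The second case reduces to the first. Let $C$ be a cogenerator, and choose a projective $P$ mapping onto the direct sum of all subobjects of $C$. A nonzero object $X$ maps onto some nonzero subobject $C'$ of $C$, and an epimorphism $P\to C'$ lifts to a nonzero map $P\to X$. The exact functor $\operatorname{Hom}(P,-)$ therefore kills no nonzero object, so it is faithful.

Since kernels exist, it remains to construct a product of a given family $(X_t)$. Call a cone $(f_t\colon Y\to X_t)_t$ *reduced* if the $f_t$ are jointly monic. Every cone factors through a reduced cone: divide $Y$ by the sum of all subobjects killed by every $f_t$.

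It suffices to show that the vertices of reduced cones form a set up to isomorphism. Indeed, we can then take the direct sum of a representative set of reduced cones, and reduce it. Every cone factors through the result. The factorization is unique because the result is reduced, so it is a product.

Suppose $G$ is a generator, and put $H=\prod_t\operatorname{Hom}(G,X_t)$. If $Y$ is the vertex of a reduced cone, then $\operatorname{Hom}(G,Y)$ embeds in $H$. Hence $Y$ is a quotient of the copower $G^{(H)}$, and there is only a set of such quotients.

Now suppose (W), (P) and (I) hold. Choose a projective $P$ mapping onto every subobject of every $X_t$, and put $H=\prod_t\operatorname{Hom}(P,X_t)$. Choose an injective $E$ containing the direct sum of all quotients of $P^{(H)}$.

Let $(f_t\colon Y\to X_t)$ be reduced, and let $Y_0\subseteq Y$ be the sum of the images of all maps $P\to Y$. As before, $Y_0$ is a quotient of $P^{(H)}$, so it embeds in $E$.

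The subobject $Y_0$ is essential in $Y$. For if $0\ne Y'\subseteq Y$, then $f_t(Y')\neq0$ for some $t$. An epimorphism $P\to f_t(Y')$ lifts to a nonzero map $P\to Y'$, whence $Y'\cap Y_0\ne0$.

The embedding $Y_0\to E$ therefore extends to an embedding $Y\to E$. Since $E$ has only a set of subobjects, we are done. ∎

## 3. Products of size less than $\kappa$: proof of Theorem A(3)

Fix an infinite regular cardinal $\kappa$.

### The category

In a poset $A$, a *branch* is a subset of the form $\{b: b\le a\}$ with $a\in A$. Call $A$ a *forest* if any two branches are nested or disjoint. A *piece* of a forest is a union of fewer than $\kappa$ branches. The empty set is allowed.

Pieces are closed under binary intersections and, by regularity, under unions of fewer than $\kappa$ members. A piece $U$ of $A$ is itself a forest, and its pieces are exactly the pieces of $A$ contained in $U$.

Let $\mathcal T$ be the following category. Its objects are the forests that are pieces of themselves. A morphism $A\to B$ is an order isomorphism from a piece of $A$ onto a piece of $B$. Morphisms compose as partial maps, which is well defined by the preceding paragraph.

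For a piece $U\subseteq A$, let $e_U\colon A\to A$ be the partial identity with domain $U$. Then $e_Ue_V=e_{U\cap V}$, and $e_U$ factors through the object $U$.

Consider functors $X\colon\mathcal T\to\mathrm{Ab}$ with $X(\emptyset)=0$. Empty partial maps act on them as zero. For a cardinal $\lambda\geq\kappa$, call such a functor **$\lambda$-bounded** if, for every $A$ and every $x\in X(A)$, there is a piece $U\subseteq A$ with
$$|U|\le\lambda\qquad\text{and}\qquad e_Ux=x.$$
Let $\mathcal F_\kappa$ be the category of functors that are $\lambda$-bounded for some $\lambda$, with natural transformations as morphisms.

### Basic properties

If $e_Ux=x$ and $U\subseteq V$, then $e_Vx=x$. It follows that $\lambda$-bounded functors are closed under subfunctors, quotients, direct sums, and pointwise products of fewer than $\kappa$ factors. Any set of objects of $\mathcal F_\kappa$ has a common bound. Hence $\mathcal F_\kappa$ is abelian and AB5, with pointwise kernels and colimits. Moreover, every family with fewer than $\kappa$ nonzero members has a product.

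Since $e_U$ factors through $U$, a $\lambda$-bounded functor $X$ is generated by its values on forests of cardinality at most $\lambda$. These forests form a set up to isomorphism. Morphisms out of $X$ are determined by their restrictions to these forests. So are subfunctors of $X$, because they too are $\lambda$-bounded. Thus $\mathcal F_\kappa$ is locally small and well-powered.

Let $P_A(B)$ be the free abelian group on $\mathcal T(A,B)$, modulo the subgroup generated by the empty map. The functor $P_A$ is $\max(\kappa,|A|)$-bounded, because $s=e_{\operatorname{im}s}\,s$ for every $s\colon A\to B$. It is nonzero when $A\neq\emptyset$. Yoneda's lemma gives
$$\operatorname{Hom}(P_A,X)\cong X(A),\tag{1}$$
so $P_A$ is projective.

Every $\lambda$-bounded functor is a quotient of a direct sum of functors $P_A$ with $|A|\le\lambda$. Hence there are enough projectives. The kernel of this quotient map is again $\lambda$-bounded, which gives the set-sized presentation required in the introduction.

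### There are no other products

Suppose that a family $(X_t)$ with at least $\kappa$ nonzero members has a product $\Pi$. Choose $\lambda$ such that $\Pi$ is $\lambda$-bounded. By (1), the projections identify $\Pi(A)$ with $\prod_tX_t(A)$ for every $A$.

For $\xi<\kappa$, choose distinct indices $t_\xi$ and nonzero elements $x_\xi\in X_{t_\xi}(A_\xi)$. Take the disjoint union of the posets $A_\xi$ and an antichain of cardinality $\lambda^+$, and adjoin a greatest element. The result is an object $A$ of $\mathcal T$.

Each inclusion $s_\xi\colon A_\xi\to A$ is a split monomorphism in $\mathcal T$, so $s_\xi x_\xi\ne0$. Choose $y\in\Pi(A)$ whose $t_\xi$-component is $s_\xi x_\xi$ for every $\xi$. Choose a piece $U$ with $|U|\le\lambda$ and $e_Uy=y$.

Since $|A|>\lambda$, the piece $U$ does not contain the greatest element. It is therefore a union of fewer than $\kappa$ branches, each meeting at most one $A_\xi$. So $U$ misses some $A_\xi$. For that $\xi$, the map $e_Us_\xi$ is empty, and
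$$s_\xi x_\xi=e_Us_\xi x_\xi=0.$$
This contradiction proves Theorem A(3). ∎

**Corollary 3.1.** For every infinite regular $\kappa$, there is a nonzero well-powered AB5 category with no nonzero injective or projective objects, in which a family has a product if and only if fewer than $\kappa$ of its members are nonzero.

*Proof.* We apply the construction of [F, Exercise 6A] and [Ch, §2] to $\mathcal F_\kappa$. Consider objects $X\in\mathcal F_\kappa$ equipped with endomorphisms $\varphi_\alpha$ indexed by the ordinals, all but a set of which are zero. Morphisms must commute with every $\varphi_\alpha$. This category is well-powered and AB5. Kernels, colimits, and products with fewer than $\kappa$ nonzero factors are computed in $\mathcal F_\kappa$.

Suppose $\Pi$ is a product of $(X_t)$. Choose $\beta$ such that $\varphi_\alpha$ vanishes on $\Pi$ and on every $X_t$ for all $\alpha\ge\beta$. On the full subcategory defined by this vanishing condition, the forgetful functor to $\mathcal F_\kappa$ has a left adjoint, given by tensoring with the free ring on $\beta$ generators. Hence $\Pi$ is also a product in $\mathcal F_\kappa$, and fewer than $\kappa$ of the $X_t$ are nonzero.

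Finally, let $X\neq0$, and choose $\alpha$ with $\varphi_\alpha=0$ on $X$. On $X\oplus X$, redefine $\varphi_\alpha$ to be $(x,y)\mapsto(y,0)$. This gives a nonsplit extension of $X$ by itself, so $X$ is neither injective nor projective. ∎

## 4. An extension that preserves injectives

### Standard facts

For a small additive category $\mathcal C$, let $\operatorname{Mod}\mathcal C$ be the category of additive functors $\mathcal C^{\mathrm{op}}\to\mathrm{Ab}$, and write $h_C=\operatorname{Hom}(-,C)$. Let $\operatorname{mod}\mathcal C$ be the full subcategory of finitely presented functors. Let $\operatorname{Ind}\mathcal C$ be the full subcategory of filtered colimits of representables. A *Grothendieck category* is an AB5 category with a generator. We use the following facts.

**(F1)** [KS, §§6.1, 8.6] If $\mathcal C$ is abelian, then $\operatorname{Ind}\mathcal C$ is a Grothendieck category and $\mathcal C\to\operatorname{Ind}\mathcal C$ is exact and fully faithful. The objects of $\mathcal C$ are finitely presentable and generate $\operatorname{Ind}\mathcal C$. An exact fully faithful functor between small abelian categories induces an exact, fully faithful, colimit-preserving functor between their ind-categories.

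In particular, a subobject $K\subseteq C$ in $\operatorname{Ind}\mathcal C$, with $C\in\mathcal C$, is a directed union of subobjects belonging to $\mathcal C$. These are the images of the maps $C'\to K\subseteq C$ with $C'\in\mathcal C$.

**(F2)** [A], [CB, §1] If $\mathcal C$ is abelian, then $\operatorname{mod}\mathcal C$ is an essentially small abelian category, and $\operatorname{Ind}(\operatorname{mod}\mathcal C)\simeq\operatorname{Mod}\mathcal C$.

**(F3)** [G, §1.10] A Grothendieck category has enough injectives. Given a generating set, an object $E$ is injective if, for each generator $U$, every map to $E$ from a subobject of $U$ extends to $U$. This is Baer's criterion.

The next lemma is a known part of the Gabriel–Popescu theorem. We recall Mitchell's argument [M].

**Lemma 4.1.** Let $\mathcal U$ be a small full additive subcategory of a Grothendieck category $\mathcal A$, and suppose its objects generate $\mathcal A$. If $E\in\mathcal A$ is injective, then $\operatorname{Hom}(-,E)|_{\mathcal U}$ is injective in $\operatorname{Mod}\mathcal U$.

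*Proof.* Let $K\subseteq h_U$ with $U\in\mathcal U$, and let $g\colon K\to\operatorname{Hom}(-,E)|_{\mathcal U}$. Put $F=\bigoplus U'$, where the sum runs over all pairs $(U',u)$ with $u\in K(U')$. Define $p\colon F\to U$ and $r\colon F\to E$ to have components $u$ and $g(u)$, respectively.

If $U''\in\mathcal U$ and $w\colon U''\to F$ factors through a finite subsum, then $pw\in K(U'')$ and $rw=g(pw)$. By AB5, $\ker p$ is the sum of the images of those such $w$ with $pw=0$. So $r$ kills $\ker p$.

Since $E$ is injective, $r=ep$ for some $e\colon U\to E$. Then $g(u)=eu$ for all $u$, and Baer's criterion applies. ∎

### The category $\mathcal C[Z]$

Fix a field $k$. Let $\mathcal C$ be a small $k$-linear abelian category, and let $Z=(Z_i)_{i\in I}$ be a family of its objects. For finite $J\subseteq I$, put $Z_J=\bigoplus_{i\in J}Z_i$.

Let $\mathcal C_J$ be the category of triples
$$(A,V,f),\qquad A\in\mathcal C,\quad V=k^n\text{ for some }n\geq 0,\quad f\colon A\to V\otimes_k Z_J.$$
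A morphism $(A,V,f)\to(A',V',f')$ is a pair consisting of a map $a\colon A\to A'$ and a linear map $v\colon V\to V'$ with $f'a=(v\otimes1)f$. Since $V\mapsto V\otimes Z_J$ is exact, $\mathcal C_J$ is abelian, with componentwise kernels and cokernels.

For finite $L\supseteq J$, define an exact functor $\mathcal C_J\to\mathcal C_L$, written $N\mapsto N_L$, by
$$(A,V,f)\mapsto\bigl(A\oplus(V\otimes Z_{L\setminus J}),\,V,\,f\oplus1\bigr),\qquad (a,v)\mapsto\bigl(a\oplus(v\otimes1),\,v\bigr).$$
These functors compose, up to the canonical identifications of direct sums.

Let $\mathcal C[Z]$ be their directed colimit. Explicitly, its objects are the objects of all the $\mathcal C_J$, and for $N\in\mathcal C_J$ and $N'\in\mathcal C_{J'}$,
$$\operatorname{Hom}(N,N')=\varinjlim_{L\supseteq J\cup J'}\operatorname{Hom}_{\mathcal C_L}(N_L,N'_L).$$
Up to isomorphism, every morphism comes from some $\mathcal C_L$. Its kernel and cokernel there remain a kernel and cokernel at every later stage, and hence in the colimit. Thus $\mathcal C[Z]$ is a small $k$-linear abelian category, and each functor $\mathcal C_J\to\mathcal C[Z]$ is exact.

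Define the *rank* of $(A,V,f)$ to be $\dim V$. Rank is additive on short exact sequences. The functor $B\mapsto(B,0,0)$ is exact and fully faithful, and identifies $\mathcal C$ with the objects of rank zero. In particular, $\mathcal C$ is closed under subobjects and quotients in $\mathcal C[Z]$, up to isomorphism.

**Lemma 4.2.** Let $N=(A,V,f)\in\mathcal C_J$.

(a) Naturally in $B\in\mathcal C$,
$$\operatorname{Hom}_{\mathcal C[Z]}(N,B)\cong\operatorname{Hom}(A,B)\oplus\bigoplus_{i\notin J}\operatorname{Hom}(V\otimes Z_i,B).$$

(b) The morphism $q_N=(1_A,0)\colon N\to A$ is monic on every rank-zero subobject of $N$ in $\mathcal C[Z]$.

(c) If every object of $\mathcal C$ is noetherian, then so is every object of $\mathcal C[Z]$.

*Proof.* (a) A morphism $N_L\to(B,0,0)$ in $\mathcal C_L$ is an arbitrary map $A\oplus(V\otimes Z_{L\setminus J})\to B$. The transition maps extend it by zero.

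(b) A morphism $u\colon B\to N$ with $B\in\mathcal C$ is represented at some stage $L$ by
$$(u_1,u_2)\colon B\to A\oplus(V\otimes Z_{L\setminus J}),\qquad\text{with } (fu_1,u_2)=0.$$
Thus $u_2=0$, and $q_Nu=u_1$. So $q_Nu=0$ implies $u=0$. Apply this to the kernel of the restriction of $q_N$ to a rank-zero subobject.

(c) In a chain $K_1\subseteq K_2\subseteq\cdots\subseteq N$, the rank is constant from some index $m$ onwards. For $n\geq m$, the objects $K_n/K_m$ are rank-zero subobjects of $N/K_m$. By (b), they embed compatibly in one object of $\mathcal C$. Hence the chain stabilizes. ∎

**Proposition 4.3.** The embedding $\operatorname{Ind}\mathcal C\to\operatorname{Ind}(\mathcal C[Z])$ preserves injective objects.

*Proof.* Let $E$ be injective in $\operatorname{Ind}\mathcal C$. By Baer's criterion, we must extend a map $g\colon K\to E$ to $N$, where $N\in\mathcal C[Z]$ and $K\subseteq N$ is a subobject in $\operatorname{Ind}(\mathcal C[Z])$.

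Write $K$ as a directed union of subobjects $K_s\in\mathcal C[Z]$. Their ranks are at most that of $N$, so we can choose one of maximal rank, say $K_0$.

The object $K_0$ is finitely presentable, and $E$ is a filtered colimit of objects of $\mathcal C$. So $g|_{K_0}$ factors through a map $K_0\to B$ with $B\in\mathcal C$. The kernel $K'$ of this map has the same rank as $K_0$, and $g$ vanishes on $K'$.

It suffices to extend the induced map $K/K'\to E$ to $N/K'$. For $K_s\supseteq K_0$, the object $K_s/K'$ has rank zero. After replacing $K\subseteq N$ by $K/K'\subseteq N/K'$, we may therefore assume that $K$ is a directed union of rank-zero subobjects. In particular, $K\in\operatorname{Ind}\mathcal C$.

By Lemma 4.2(b) and AB5, the map $q_N\colon N\to A$ is monic on $K$. Both $K$ and $A$ lie in $\operatorname{Ind}\mathcal C$, so $g=e\circ q_N|_K$ for some $e\colon A\to E$. The map $eq_N$ is the required extension. ∎

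For a full additive embedding $\mathcal C\subseteq\mathcal C'$, *left Kan extension* is the colimit-preserving functor $\operatorname{Mod}\mathcal C\to\operatorname{Mod}\mathcal C'$ that sends $h_C$ to $h_C$, naturally in $C\in\mathcal C$. It is unique up to isomorphism, and it is fully faithful.

**Proposition 4.4.** Left Kan extension $\Phi\colon\operatorname{Mod}\mathcal C\to\operatorname{Mod}(\mathcal C[Z])$ preserves injective objects. For $N=(A,V,f)\in\mathcal C_J$, there is an isomorphism, natural in $X$,
$$(\Phi X)(N)\cong X(A)\oplus\bigoplus_{i\notin J}X(V\otimes Z_i).\tag{2}$$

*Proof.* Let $\mathcal D$ be a small category equivalent to $\operatorname{mod}\mathcal C$. It is $k$-linear and abelian. Regard $\mathcal C$ as a full $k$-linear subcategory of $\mathcal D$ through the Yoneda embedding, which need not be exact. Directly from the definition, $\mathcal C[Z]$ is then a full additive subcategory of $\mathcal D[Z]$.

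Given $(D,V,f)\in\mathcal D_J$, choose an epimorphism $p\colon C\to D$ in $\mathcal D$ with $C\in\mathcal C$. Then
$$(p,1)\colon(C,V,fp)\to(D,V,f)$$
is an epimorphism. Hence the objects of $\mathcal C[Z]$ generate $\operatorname{Ind}(\mathcal D[Z])$.

Consider the composite
$$\Psi\colon\ \operatorname{Mod}\mathcal C\simeq\operatorname{Ind}\mathcal D\longrightarrow\operatorname{Ind}(\mathcal D[Z])\longrightarrow\operatorname{Mod}(\mathcal C[Z]),$$
where the last functor is $X\mapsto\operatorname{Hom}(-,X)|_{\mathcal C[Z]}$. It preserves injectives, by Proposition 4.3 applied to $\mathcal D$ and by Lemma 4.1.

Lemma 4.2(a), applied to $\mathcal D$, gives formula (2) for $\Psi X$ when $X\in\mathcal D$. Both sides commute with filtered colimits, so the formula holds for every $X$. It shows that $\Psi$ preserves all colimits. Since $\Psi h_C\cong h_C$ naturally in $C\in\mathcal C$, we conclude that $\Psi\cong\Phi$. ∎

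## 5. Proof of Theorem A(1) and A(2)

### The tower

Define small $k$-linear abelian categories $\mathcal N_\alpha$ for all ordinals $\alpha$ as follows.

- $\mathcal N_0$ is the category of the vector spaces $k^n$, $n\ge0$.
- $\mathcal N_{\alpha+1}=\mathcal N_\alpha[Z^\alpha]$, where $Z^\alpha$ is indexed by $\operatorname{Ob}(\mathcal N_\alpha)\times\mathbb N$ and $Z^\alpha_{(B,n)}=B$. We rename objects so that the embedding of $\mathcal N_\alpha$ is an inclusion.
- $\mathcal N_\lambda=\bigcup_{\alpha<\lambda}\mathcal N_\alpha$ for limit ordinals $\lambda$.

All the inclusions are full and exact, so $\mathcal N=\bigcup_\alpha\mathcal N_\alpha$ is a locally small abelian category.

From now on, $h_N$ denotes the functor represented by $N$ on all of $\mathcal N$. Let $\mathcal M_\alpha$ be the category of additive functors $\mathcal N^{\mathrm{op}}\to\mathrm{Ab}$ that are cokernels of maps between direct sums of functors $h_N$ with $N\in\mathcal N_\alpha$. Restriction and left Kan extension identify $\mathcal M_\alpha$ with $\operatorname{Mod}\mathcal N_\alpha$. Under this identification, the inclusion $\mathcal M_\alpha\subseteq\mathcal M_\beta$ is left Kan extension.

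Let $\mathcal L_\alpha\subseteq\mathcal M_\alpha$ be the full subcategory of filtered colimits of functors $h_N$ with $N\in\mathcal N_\alpha$. Thus $\mathcal L_\alpha\simeq\operatorname{Ind}\mathcal N_\alpha$. Put
$$\mathcal M=\bigcup_\alpha\mathcal M_\alpha,\qquad\mathcal L=\bigcup_\alpha\mathcal L_\alpha .$$
Both categories are nonzero and locally small. In each of them, any set of objects lies in a single stage.

**Lemma 5.1.** The category $\mathcal M_\alpha$ is closed under pointwise colimits and pointwise kernels. If $X\in\mathcal M_\alpha$, then the pointwise intersection of any family of subobjects of $X$ in $\mathcal M_\alpha$ again belongs to $\mathcal M_\alpha$.

*Proof.* We claim that for each $N\in\mathcal N$ there is a family $(B_j)$ in $\mathcal N_\alpha$ such that
$$X(N)\cong\bigoplus_jX(B_j),\qquad\text{naturally in }X\in\mathcal M_\alpha .$$
Use induction on the least $\beta$ with $N\in\mathcal N_\beta$. If $\beta\le\alpha$, the claim is trivial. Otherwise $\beta=\gamma+1$ with $\gamma\ge\alpha$. Since $X\in\mathcal M_\gamma$, formula (2) expresses $X(N)$ naturally as a direct sum of values of $X$ at objects of $\mathcal N_\gamma$. The induction hypothesis applies to each of these.

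In $\operatorname{Mod}\mathcal N_\alpha$, colimits, kernels and intersections are computed pointwise. The functor $X\mapsto\bigoplus_jX(B_j)$ preserves all three. So they are also computed pointwise at every $N\in\mathcal N$. ∎

The inclusions $\mathcal M_\alpha\subseteq\mathcal M_\beta$ are therefore exact and preserve colimits. By (F1), the same holds for the inclusions $\mathcal L_\alpha\subseteq\mathcal L_\beta$. Every small diagram lies in one stage, and each stage is a Grothendieck category. Hence **$\mathcal M$ and $\mathcal L$ are AB5 abelian categories**.

### Products

**Proposition 5.2.** Both $\mathcal M$ and $\mathcal L$ are product-free.

*Proof.* Suppose that a family $(X_t)$ with infinitely many nonzero members has a product $\Pi$ in one of the two categories. Both categories contain all representable functors. So the projections identify $\Pi(N)$ with $\prod_tX_t(N)$ for every $N\in\mathcal N$.

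Choose $\alpha$ such that $\Pi$ and all the $X_t$ belong to $\mathcal M_\alpha$. Let $Y\in\mathcal N_{\alpha+1}$ be the triple $(0,k,0)$ at stage $J=\emptyset$. Formula (2) gives
$$X(Y)\cong\bigoplus_{(B,n)\in\operatorname{Ob}(\mathcal N_\alpha)\times\mathbb N}X(B),\qquad\text{naturally in }X\in\mathcal M_\alpha.\tag{3}$$

For $n\in\mathbb N$, choose distinct indices $t_n$ and objects $B_n\in\mathcal N_\alpha$ with $X_{t_n}(B_n)\ne0$. Let $x_n\in X_{t_n}(Y)$ be a nonzero element of the summand indexed by $(B_n,n)$. There is an element $x\in\Pi(Y)$ that projects to $x_n$ for every $n$.

By naturality of (3), the component of $x$ at $(B_n,n)$ is nonzero for every $n$. This is impossible for an element of a direct sum. ∎

### Injectives

**Proposition 5.3.** Every injective object $E$ of $\mathcal M_\alpha$ is injective in $\mathcal M$.

*Proof.* It suffices to prove, by induction on $\lambda\ge\alpha$, that $E$ is injective in $\mathcal M_\lambda$. The successor step is Proposition 4.4.

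Let $\lambda>\alpha$ be a limit ordinal. We verify Baer's criterion. Let $N\in\mathcal N_\lambda$, let $K\subseteq h_N$ be a subobject in $\mathcal M_\lambda$, and let $g\colon K\to E$. Fix $\beta$ with $\alpha\le\beta<\lambda$ and $N\in\mathcal N_\beta$.

The functor $K$ is the directed union of the images $F$ of the maps $h_{N'}\to K$ with $N'\in\mathcal N_\lambda$. Each such $F$ is the image of a map $h_{N'}\to h_N$, so it lies in some $\mathcal M_\gamma$ with $\beta\le\gamma<\lambda$. By the induction hypothesis, $g|_F$ extends to a map
$$g_F\colon h_N\to E.$$

Let $\overline F$ be the intersection of all subobjects of $h_N$ that belong to $\mathcal M_\beta$ and contain $F$. By Lemma 5.1, $\overline F\in\mathcal M_\beta$ and $F\subseteq\overline F$.

Suppose $F\subseteq F'$. Then $\overline F\subseteq\overline{F'}$. The kernel of $g_F-g_{F'}$ contains $F$, and it belongs to $\mathcal M_\beta$ because $h_N$ and $E$ do. It therefore contains $\overline F$.

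It follows that the maps $g_F|_{\overline F}$ are compatible. They define a map
$$\overline g\colon\overline K=\bigcup_F\overline F\longrightarrow E$$
that extends $g$. The directed union $\overline K$ is a subobject of $h_N$ in $\mathcal M_\beta$. Since $E$ is injective in $\mathcal M_\beta$, the map $\overline g$ extends to $h_N$. ∎

### Proof of Theorem A(2)

We have shown that $\mathcal M$ is AB5 and product-free. Exactness in $\mathcal M$ is pointwise, so direct sums of representables are projective. Every object is a quotient of such a sum.

Every object also embeds in an injective object of some $\mathcal M_\alpha$. That object is injective in $\mathcal M$ by Proposition 5.3. ∎

### Proof of Theorem A(1)

We have shown that $\mathcal L$ is AB5 and product-free. Identify $\mathcal N$ with the full subcategory of representables in $\mathcal L$.

*Enough injectives.* Every object embeds in an injective object $E$ of some $\mathcal L_\alpha$. By Lemma 4.1 with $\mathcal U=\mathcal N_\alpha$, the functor $E$ is injective in $\mathcal M_\alpha$. By Proposition 5.3, it is injective in $\mathcal M$. Monomorphisms in $\mathcal L$ are pointwise injective, because $\mathcal L$ contains the representables. They are therefore monomorphisms in $\mathcal M$, and so $E$ is injective in $\mathcal L$.

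*Noetherian subobjects.* By induction along the tower, each $\mathcal N_\alpha$ is closed under subobjects in $\mathcal N$, up to isomorphism. A second induction, using Lemma 4.2(c), shows that every object of $\mathcal N$ is noetherian.

By (F1), a subobject in $\mathcal L$ of an object $N\in\mathcal N$ is a directed union of subobjects belonging to $\mathcal N$. It must then equal one of them. Thus $\mathcal N$ is closed under subobjects and quotients in $\mathcal L$, and its objects are noetherian in $\mathcal L$. Every object of $\mathcal L$ is a filtered colimit of objects of $\mathcal N$, and is the directed union of their images, which lie in $\mathcal N$.

*The cogenerator.* Let $S=k\in\mathcal N_0$. It is simple in $\mathcal L$, since $\mathcal N_0$ is closed under subobjects. It is injective in $\mathcal L_0$, which is the category of vector spaces. As shown above, it is therefore injective in $\mathcal L$.

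We show by induction on $\alpha$ that every nonzero $N\in\mathcal N_\alpha$ has a nonzero map to $S$. The initial and limit steps are clear. Let $N=(A,V,f)\in\mathcal N_{\alpha+1}$ be nonzero. Then $A\neq0$ or $V\ne0$, and infinitely many members of $Z^\alpha$ are nonzero. By Lemma 4.2(a), $N$ has a nonzero map to an object of $\mathcal N_\alpha$. Its image is a nonzero quotient of $N$ lying in $\mathcal N_\alpha$, and the induction hypothesis applies to that quotient.

Every nonzero $X\in\mathcal L$ has a nonzero subobject in $\mathcal N$. Since $S$ is injective, it follows that $\operatorname{Hom}(X,S)\ne0$. The exact functor $\operatorname{Hom}(-,S)$ is therefore faithful. So $S$ is a cogenerator, and in particular $\mathcal L$ is well-powered. ∎

**Remark.** The opposite category $\mathcal L^{\mathrm{op}}$ is a complete abelian category with enough projectives and a simple projective generator, in which no infinite family of nonzero objects has a coproduct. Among module categories, a simple injective cogenerator without semisimplicity occurs in Cozzens's examples [Co], which helped to suggest the construction.

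## 6. Proof of Theorem B

The first assertion is Proposition 2.1. Suppose that $\Sigma$ contains none of the three listed sets. In particular, $\mathrm G\notin\Sigma$.

If $\mathrm P\notin\Sigma$, then $\Sigma\subseteq\{\mathrm C,\mathrm I,\mathrm W\}$, and $\mathcal L$ satisfies $\Sigma$.

If $\mathrm P\in\Sigma$, then $\mathrm C\notin\Sigma$, and at least one of $\mathrm W$ and $\mathrm I$ is missing from $\Sigma$. So either $\Sigma\subseteq\{\mathrm P,\mathrm I\}$, and $\mathcal M$ satisfies $\Sigma$, or $\Sigma\subseteq\{\mathrm P,\mathrm W\}$, and $\mathcal F_{\aleph_0}$ satisfies $\Sigma$.

All three categories are product-free and AB5, by Theorem A. ∎
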